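\documentclass[10pt,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimal times for preparing GHZ and W correlations with pulse-level control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we determine how fast single-qubit pulses of arbitrary shape and strength can create prescribed correlations in a chain of three exchange-coupled qubits. For equal couplings $J$, we prove that the minimal time for a GHZ state is $[\pi/3+\arcsin(1/\sqrt3)]/(\sqrt2J)\approx1.176/J$. Two $\pi$ pulses on the middle qubit attain it. The same scheme is time optimal for every admissible three-tangle $\tau$ and end-to-end concurrence $C$ with $2C+\tau\geq1$. For the W state, we obtain the minimal time for all coupling strengths. On a transmon chain for which numerical optimization recently gave sequences of 633~ns (GHZ) and 1070~ns (W), the two-level optima with unrestricted drives are 87.0--87.3~ns and 51.7~ns. We also bound the errors caused by finite pulses, higher levels, and decoherence.
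\end{abstract}

\maketitle

\section{Introduction}

In a superconducting processor, the coupling between qubits is much weaker than the fields that drive them. It therefore sets the time needed to create entanglement, and with it the exposure to decoherence. When only the correlations of the final state matter, an entanglement measure can serve as the cost function of the control problem \cite{platzer}. De La Ossa Doria, Merlo Vergara, and Goyeneche \cite{source} applied this idea to three transmons in a line. They numerically obtained pulse sequences for Bell, GHZ, and W correlations that are shorter than the compiled circuits. Their search ranges over a fixed family of sequences, so it leaves the shortest possible duration open.

For two qubits with fast local control, that question was answered by D\"ur \emph{et al.}\ \cite{dur} for states and by Khaneja, Brockett, and Glaser \cite{khaneja} for gates. For three qubits, Yuan, Glaser, and Khaneja \cite{yuan} solved coherence-transfer problems in Ising chains, and Ashhab, de Groot, and Nori \cite{ashhab12} estimated gate times numerically. Carlini and Koike \cite{carlini} and Cie\'sli\'nski \emph{et al.}\ \cite{cieslinski} studied entangling times under energy constraints. Jones and Rahmani \cite{jones} and Stojanovi\'c \cite{stojanovic} optimized W-state preparation with controls that conserve the excitation number. Naceur and Balada Gaggioli \cite{naceur} computed semidefinite bounds for GHZ preparation with constrained pulses.

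Explicit fast protocols are also available. Galiautdinov and Martinis \cite{galiautdinov} treated three mutually coupled qubits. For a line with exchange rate $J$, the fastest GHZ schemes known to us take $\pi/(2J)$. One of them is the three-qubit gate of Gu \emph{et al.}\ \cite{gu}, demonstrated in Ref.~\cite{warren}, which also uses the third transmon level. A W state is obtained by letting one excitation spread from the middle qubit \cite{gu,chen}. To our knowledge, neither the GHZ time nor the W time has been determined when all single-qubit controls are allowed.

In this work, we solve this problem for the two-level Hamiltonian of Ref.~\cite{source}. We obtain \emph{(a)} a GHZ scheme that is $25\%$ shorter than $\pi/(2J)$, together with a proof that it is optimal for equal couplings; \emph{(b)} the minimal time for a two-parameter region of prescribed correlations, again for equal couplings; and \emph{(c)} the minimal W time for arbitrary couplings. For the slightly unequal couplings of Ref.~\cite{source}, our upper and lower GHZ bounds differ by less than $0.3\%$. All results are analytical.

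\section{Superconducting qubits}

We label the transmons $0,1,2$, write kets in this order, and set $\hbar=1$. The undriven chain is described by
\begin{multline}
H_{\rm sys}=\sum_{j=0}^{2}\Big(\omega_jb_j^\dagger b_j+\frac{\alpha_j}{2}b_j^\dagger b_j^\dagger b_jb_j\Big)\\
+\big(J_{01}b_0^\dagger b_1+J_{12}b_1^\dagger b_2+{\rm h.c.}\big),
\label{transmon}
\end{multline}
with frequencies $\omega_j$, anharmonicities $\alpha_j$, and couplings $J_{01},J_{12}>0$. Keeping two levels per transmon and adding the drives gives
\begin{align}
H(t)&=h_0(t)+h_1(t)+h_2(t)+V,\label{model}\\
V&=\frac{J_{01}}2(X_0X_1+Y_0Y_1)+\frac{J_{12}}2(X_1X_2+Y_1Y_2).\nonumber
\end{align}
Here $X,Y,Z$ are Pauli matrices, and $h_j(t)$ acts on qubit $j$ alone. It contains the qubit frequency and every tone applied to that qubit, including cross-resonance tones and their counter-rotating parts. We write
\begin{equation}
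K=\sqrt{J_{01}^2+J_{12}^2}=\|V\|.
\end{equation}

\section{Implementation}

\subsection{Three-qubit setup}

A \emph{protocol} starts from a pure product state and evolves it under Eq.~\eqref{model}. As in Refs.~\cite{dur,khaneja}, local control is unrestricted: the $h_j(t)$ are arbitrary integrable functions, and instantaneous single-qubit unitaries are allowed. A target is reachable in time $T$ if protocols of duration at most $T$ approach it arbitrarily closely. Our lower bounds are continuous in the final state, so it suffices to prove them for protocols.

Detunings can be cancelled by the $h_j$. A bond can also be weakened or switched off. Indeed, conjugation by $Z$ on an end qubit reverses the sign of its bond only, and rapid alternation of the two signs gives any intermediate strength.

For numerical values, we use the parameters quoted in Ref.~\cite{source} for qubits 7, 8, and 9 of \textit{ibm\_sherbrooke}. In particular, $J_{01}=0.013$~rad/ns and $J_{12}=0.014$~rad/ns.

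\subsection{Entanglement rates}

Let $\lambda_j\leq1/2$ be the smaller eigenvalue of the reduced state $\rho_j$. The concurrences $C_{jk}$ and the three-tangle $\tau$ of a pure state obey \cite{ckw}
\begin{equation}
4\lambda_j(1-\lambda_j)=C_{jk}^2+C_{jl}^2+\tau
\label{ckw}
\end{equation}
for $\{j,k,l\}=\{0,1,2\}$. We follow the local-unitary (LU) invariants
\begin{equation}
q=C_{02},\quad p=\sqrt{C_{02}^2+\tau},\quad D=4\lambda_1(1-\lambda_1).
\end{equation}
They satisfy $0\leq q\leq p\leq1$ and $\tau=p^2-q^2$. The next lemma, proved in Appendix~\ref{app:rates}, replaces the search over pulses by a few inequalities that every pulse must respect.

\begin{lemma}\label{lem}
Along any protocol, $p$, $q$, and $\sqrt{\lambda_j}$ are Lipschitz functions of time. At almost every time,
\begin{align}
|\dot p|&\leq K\sqrt{D-\tau},\qquad|\dot q|\leq K\sqrt{D+\tau},\label{ratepq}\\
|\dot\lambda_1|&\leq K\sqrt D,\label{ratemid}\\
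|\dot\lambda_0|&\leq2J_{01}\max_{0\leq z\leq\lambda_0}\sqrt{z(1-\lambda_2-z)}.\label{rateend}
\end{align}
The last inequality also holds with the two ends exchanged. Moreover, every pure state satisfies
\begin{equation}
p+q\leq2(1-\lambda_1).
\label{static}
\end{equation}
\end{lemma}

All differential inequalities below are understood to hold almost everywhere.

\section{Results}

\subsection{Bipartite entanglement}

For neighboring qubits, Eq.~\eqref{rateend} shows that $\arcsin\sqrt{\lambda_0}$ grows at a rate of at most $J_{01}$. A Bell pair therefore needs a time $\pi/(4J_{01})$, which resonant exchange attains. This is the known two-qubit limit \cite{dur}.

Entanglement between the ends has to be mediated by qubit 1. Equation~\eqref{ratemid} gives $\arcsin\sqrt{\lambda_1}\leq Kt$, and hence $\sqrt D\leq\sin2Kt$ for $Kt\leq\pi/4$. Integrating $\dot p\leq K\sqrt D$ from $p(0)=0$, we find
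\begin{equation}
C_{02}(t)\leq p(t)\leq\sin^2Kt\qquad(Kt\leq\pi/4).
\label{early}
\end{equation}
For equal couplings, the evolution of $|010\rangle$ under $V$ saturates both inequalities.

\subsection{Tripartite entanglement}

For each class, we first describe a pulse scheme and then show that no protocol is faster.

\subsubsection{GHZ state}

Let $J_{01}=J_{12}=J$, so that $K=\sqrt2J$. We bring the qubits into resonance and work in their rotating frame, where $H=V$ between pulses. Starting from $|000\rangle$, the scheme has two stages:
\begin{enumerate}
\item Apply a $\pi$ pulse $X_1$ and wait for a time $\theta/K$.
\item Apply a second $\pi$ pulse $X_1$ and wait for a time $\phi/K$.
\end{enumerate}
The operator $V$ annihilates $|000\rangle$. It couples $|010\rangle$ to $(|100\rangle+|001\rangle)/\sqrt2$, and $|101\rangle$ to $(|110\rangle+|011\rangle)/\sqrt2$. Each pair is a closed two-level system with matrix element $K$. The final state is therefore
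\begin{equation}
u|000\rangle-\frac{iy}{\sqrt2}\big(|110\rangle+|011\rangle\big)-v|101\rangle,
\label{state}
\end{equation}
where
\begin{equation}
u=\cos\theta,\quad y=\sin\theta\cos\phi,\quad v=\sin\theta\sin\phi.
\label{sphere}
\end{equation}
For $u,v\geq0$ and $y^2\geq1/2$, its invariants are (Appendix~\ref{app:rates})
\begin{equation}
p=1-(u-v)^2,\qquad q=1-(u+v)^2.
\label{pqstate}
\end{equation}

Now choose $\theta=\pi/3$ and $\sin\phi=1/\sqrt3$. All four amplitudes then have modulus $1/2$. The phase gate ${\rm diag}(1,i)$ on qubits 0 and 2, followed by a Hadamard gate on each qubit, maps this state exactly to $(|000\rangle+|111\rangle)/\sqrt2$.

To compare this scheme with all others, we assign angles to \emph{every} pure state with $p\geq1/2$. Put
\begin{gather}
\hat q=\max(q,1-p),\quad\xi=\sqrt{1-p},\quad\eta=\sqrt{1-\hat q},\nonumber\\
u=\frac{\eta+\xi}2,\quad v=\frac{\eta-\xi}2,\quad y=\sqrt{\frac{p+\hat q}2}.
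\label{coords}
\end{gather}
Then $0\leq\xi\leq\eta$, $u^2+v^2+y^2=1$, and $y^2\geq1/2$. Equation~\eqref{sphere} thus defines $\theta\in[\pi/4,\pi/2]$ and $\phi\in[0,\pi/4]$ as functions of $C_{02}$ and $\tau$.

\begin{theorem}\label{thm:ghz}
For any couplings, a protocol of duration $T$ whose final state has $p\geq1/2$ satisfies
\begin{equation}
KT\geq\theta+\phi.
\label{main}
\end{equation}
If $J_{01}=J_{12}=J$, then $(\theta+\phi)/K$ is the minimal time for every pair $C_{02},\tau\geq0$ with $C_{02}^2+\tau\leq1\leq2C_{02}+\tau$. In particular, the minimal time for a GHZ state is
\begin{equation}
T_{\rm GHZ}=\frac{\Theta}{\sqrt2\,J},\qquad\Theta=\frac\pi3+\arcsin\frac1{\sqrt3}.
\label{tghz}
\end{equation}
\end{theorem}

\begin{proof}
Let $t_0\leq T$ be the last time at which $p=1/2$. Equation~\eqref{early} gives $Kt_0\geq\pi/4$. At that time $\hat q=1/2$, so $\theta=\pi/4$ and $\phi=0$. It is therefore enough to show that $\theta+\phi$ grows at a rate of at most $K$ on $[t_0,T]$.

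By Eq.~\eqref{static} and $\lambda_1\leq1/2$, we have $1-2\lambda_1\geq p+\hat q-1\geq0$. Hence
\begin{equation}
D\leq(p+\hat q)(2-p-\hat q).
\label{Dbound}
\end{equation}
Since $\tau\geq p^2-\hat q^2$, it follows that
\begin{equation*}
D-\tau\leq2(p+\hat q)(1-p)=4y^2\xi^2.
\end{equation*}
Equation~\eqref{ratepq} then gives $|\dot p|\leq2Ky\xi$.

On the set of times where $\hat q=q$, Eq.~\eqref{Dbound} gives $D+\tau\leq4y^2\eta^2$, so $|d\hat q/dt|\leq2Ky\eta$. On the complementary set, $|d\hat q/dt|=|\dot p|$, and the same bound holds because $\xi\leq\eta$.

These estimates make $\sqrt{1-p+\varepsilon}$ and $\sqrt{1-\hat q+\varepsilon}$ Lipschitz uniformly in $\varepsilon>0$, so $\xi$ and $\eta$ are Lipschitz. Their derivatives vanish almost everywhere on their zero sets. Consequently,
\begin{equation}
|\dot u|+|\dot v|=\max(|\dot\xi|,|\dot\eta|)\leq Ky.
\label{speed}
\end{equation}
On the other hand, differentiating Eq.~\eqref{sphere} yields
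\begin{equation*}
y(\dot\theta+\dot\phi)=\dot v-(\cos\phi-\cot\theta\sin\phi)\,\dot u.
\end{equation*}
In our range of angles, the factor multiplying $-\dot u$ lies in $[0,1]$. Therefore
\begin{equation}
|\dot\theta+\dot\phi|\leq\frac{|\dot u|+|\dot v|}{y}.
\label{metric}
\end{equation}
Equations~\eqref{speed} and \eqref{metric} prove Eq.~\eqref{main}.

The condition $2C_{02}+\tau\geq1$ is equivalent to $p+q\geq1$. It implies $p\geq1/2$ and $\hat q=q$. By Eq.~\eqref{pqstate}, the two-pulse scheme with these angles then produces the prescribed pair in a time $(\theta+\phi)/K$. For a GHZ state, $p=1$ and $q=0$, so $u=v=1/2$ and $\theta+\phi=\Theta$.
\end{proof}

As another special case, $p=q=1$ gives the minimal time $\pi/(2\sqrt2J)$ for a Bell pair between the two ends.

Accepting a slightly smaller three-tangle saves little time. Suppose that $\tau\geq1/4$, and join $(\xi,\eta)$ to the GHZ point $(0,1)$ by a straight segment. The segment stays in the convex region $0\leq\xi\leq\eta$, $\xi^2+\eta^2\leq1$, where $1/y\leq\sqrt2$. Both $\xi$ and $1-\eta\leq\hat q$ are at most $\sqrt{1-\tau}$. Integrating Eq.~\eqref{metric} along the segment gives, for any couplings,
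\begin{equation}
KT\geq\Theta-\sqrt{2(1-\tau)}.
\end{equation}
Thus the value $\tau=0.999$ reported in Ref.~\cite{source} requires more than 84~ns.

For unequal couplings, let $\kappa=2J_{01}J_{12}/K^2$. Appendix~\ref{app:unequal} gives an exact GHZ scheme for $\kappa\geq0.95$. Combined with Theorem~\ref{thm:ghz}, it shows that
\begin{equation}
\Theta\leq KT_{\rm GHZ}\leq\arcsin\frac{\sqrt{2+\kappa}}{2\kappa}+\arctan\frac1{\sqrt{1+\kappa}}.
\label{sandwich}
\end{equation}
For our parameters, $\kappa=364/365$, and the two sides are $1.6627$ and $1.6670$.

\subsubsection{W state}

The W target of Ref.~\cite{source} is $C_{01}=C_{02}=C_{12}=2/3$. By reflection symmetry, we may assume that $r=J_{01}/J_{12}\leq1$. A $\pi$ pulse prepares $|010\rangle$, which evolves on resonance into $a_1|010\rangle-ia_0|100\rangle-ia_2|001\rangle$ with real amplitudes. While the corresponding bond is on,
\begin{equation}
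\dot a_0=J_{01}a_1,\qquad\dot a_2=J_{12}a_1.
\label{wflow}
\end{equation}
In the first stage, only the weaker bond acts, until $a_0=(1-r)/\sqrt3$. In the second stage, both bonds act. Then $a_0$ and $a_2$ reach $1/\sqrt3$ together, which gives a W state up to local phases.

During the second stage, the vector with components $a_1$ and $(J_{01}a_0+J_{12}a_2)/K$ rotates at angular velocity $K$. Writing $N=\sqrt{2(1+r+r^2)}$, the total duration is
\begin{multline}
T_W=\frac1{J_{01}}\arcsin\frac{1-r}{\sqrt3}\\
+\frac1K\Big[\arcsin\frac{1+r}N-\arcsin\frac{r(1-r)}N\Big].
\label{tw}
\end{multline}
For $r=1$, the first stage is absent and this is the known protocol \cite{gu,chen}, of duration $\arccos(1/\sqrt3)/(\sqrt2J)\approx0.676/J$. The following theorem shows that nothing is gained by leaving the one-excitation sector.

\begin{theorem}\label{thm:w}
For any couplings, $T_W$ is the minimal time needed to reach $C_{01}=C_{02}=C_{12}=2/3$.
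\end{theorem}

\begin{proof}
By Eq.~\eqref{ckw}, the target has $\lambda_0,\lambda_2\geq1/3$. Put $c=1/\sqrt3$. Along an arbitrary protocol, define
\begin{equation*}
a_j=\min(\sqrt{\lambda_j},c)\ \ (j=0,2),\quad a_1=\sqrt{1-a_0^2-a_2^2}.
\end{equation*}
Suppose that $\lambda_0<1/3$. The function $z(1-a_2^2-z)$ increases on $[0,1/3]$, and $\lambda_2\geq a_2^2$. Equation~\eqref{rateend} thus gives $|\dot a_0|\leq J_{01}a_1$. On the set where $\lambda_0\geq1/3$, we have $\dot a_0=0$ almost everywhere. In the same way, $|\dot a_2|\leq J_{12}a_1$.

Let $\ell(t)=\int_t^Ta_1\,dt'$, which is strictly decreasing because $a_1\geq c$. Write $x_+=\max(x,0)$. Integrating backward from $a_0(T)=a_2(T)=c$ gives
\begin{equation*}
a_0\geq(c-J_{01}\ell)_+,\qquad a_2\geq(c-J_{12}\ell)_+.
\end{equation*}
Since $a_0(0)=0$, we need $\ell(0)\geq c/J_{01}$. From $T=\int_0^{\ell(0)}d\ell/a_1$, we obtain
\begin{equation*}
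T\geq\int_0^{c/J_{01}}\!\frac{d\ell}{\sqrt{1-(c-J_{01}\ell)_+^2-(c-J_{12}\ell)_+^2}}.
\end{equation*}
By Eq.~\eqref{wflow}, the two-stage scheme turns each of these inequalities into an equality. The integral therefore equals $T_W$. For other final values of $a_0$ and $a_2$, the same argument gives an integral that depends continuously on them, which covers limits of protocols.
\end{proof}

Table~\ref{tab} compares these times with those of Ref.~\cite{source}. The last column is a lower bound for any drive amplitude, and is attained when local control is unrestricted.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
State & Gates \cite{source} & Square pulses \cite{source} & Minimal time\\
\hline
Bell & 647 & 220 & 60.4 \cite{dur}\\
GHZ & 1181 & 633 & 87.0--87.3\\
W & 1827 & 1070 & 51.7
\end{tabular}
\caption{Durations in ns. The square pulses are the amplitude-limited two-level sequences of Ref.~\cite{source}, converted with $dt=0.2222$~ns. The GHZ and W entries of the last column evaluate Eqs.~\eqref{sandwich} and \eqref{tw} at the quoted couplings, with no amplitude limit.}
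\label{tab}
\end{table}

\section{Finite pulses, higher levels, and decoherence}
\label{sec:errors}

We now bound each imperfection separately. The derivations are in Appendix~\ref{app:errors}.

\emph{Finite pulses.} Replacing an instantaneous $\pi$ pulse by a resonant square pulse of Rabi frequency $\Omega$ adds a time $\pi/\Omega$. In the rotating-wave approximation (RWA), it changes the state by at most $\pi K/\Omega$ in norm.

\emph{Fixed frequencies.} Tunable transmons can be brought into resonance directly. Otherwise, let $\Delta_j=\omega_j-\omega_1$ for $j=0,2$. In the RWA, one off-resonant square tone of Rabi frequency $\Omega_j$ on each end qubit produces resonant exchange in a locally rotated basis. The strength of that bond is multiplied by
\begin{equation}
w_j=\frac{\Omega_j^2}{\Omega_j^2+\Delta_j^2}.
\label{weight}
\end{equation}
The error in the propagator after a time $t$ is at most $2(1+Kt)(J_{01}/\Omega_0+J_{12}/\Omega_2)$. Within this model, square microwave pulses therefore approach our durations as their amplitudes grow.

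\emph{Higher levels.} Consider Eq.~\eqref{transmon} on resonance, with ideal pulses on the $0$--$1$ transition. The W scheme involves a single excitation and has no leakage. For equal couplings, the fidelity of the GHZ scheme satisfies
\begin{equation}
1-F\leq49J^2/\alpha^2,\qquad\alpha=\min_j|\alpha_j|,
\label{leak}
\end{equation}
without discarding the leaked population. For $J=0.014$~rad/ns and $\alpha=1.839$~rad/ns, this gives $F\geq0.997$.

\emph{Decoherence.} Give each qubit the Lindblad operators $\sqrt{\Gamma_1}\,|0\rangle\langle1|$ and $\sqrt{\Gamma_\phi/2}\,Z$, where $\Gamma_1=1/T_1$ and $\Gamma_\phi=1/T_2-1/(2T_1)$. The fidelity with the noiseless final state obeys
\begin{equation}
1-F\leq T\sum_j\Big(\frac3{4T_1^{(j)}}+\frac1{2T_2^{(j)}}\Big).
\label{deco}
\end{equation}
With the coherence times of Ref.~\cite{source}, the sum is $7.3\times10^{-5}\,{\rm ns}^{-1}$. The durations in Table~\ref{tab} then give $F\geq0.993$ for GHZ and $F\geq0.996$ for W.

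\section{Discussion}

The optimal GHZ scheme does not increase its cost function steadily. The three-tangle stays at zero for the first $63\%$ of the sequence, while $C_{02}$ grows to $3/4$. The second stage converts this concurrence into three-tangle. Both bonds work throughout, whereas the sequences of Ref.~\cite{source} activate them in turn.

The lower bounds use only the operator norms of the coupling matrices in Eq.~\eqref{toggle}. They therefore hold for tunable couplers of bounded strength, and for bonds $\frac J2(XX+YY+\zeta ZZ)$ with $|\zeta|\leq1$. Our schemes carry over as well. Their states have a definite value of $Z_0Z_1Z_2$, so $Z_0Z_1$ and $Z_1Z_2$ act as $\pm Z_2$ and $\pm Z_0$, and local fields cancel them. Both theorems thus apply to Heisenberg-coupled spins.

Three questions remain open. First, we have not found the optimum under a fixed amplitude limit. The drive strengths of Ref.~\cite{source} give only $w_0\approx0.55$ and $w_2\approx0.08$ in Eq.~\eqref{weight}, and we do not claim that its fixed-frequency device can attain our times. Second, the lower bounds concern two-level qubits, and deliberate use of higher levels can change speed limits \cite{ashhab22}. Third, Eq.~\eqref{main} is proved to be tight only for equal couplings and $2C_{02}+\tau\geq1$.

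\section{Conclusions}

We have determined the shortest times in which local pulses can create GHZ correlations in a uniform three-qubit exchange chain, and W correlations for any pair of couplings. The optimal GHZ sequence consists of two $\pi$ pulses and two waiting periods, and changing those periods gives optimal sequences for a whole region of prescribed correlations. In this region, restricting the control to two parameters costs no time at all. The rate inequalities also provide a benchmark against which numerically optimized pulses can be measured.

\appendix

\section{Proof of the rate inequalities}
\label{app:rates}

We pass to the interaction picture of all single-qubit terms, which leaves LU invariants unchanged. There $i\dot\psi=\tilde V\psi$, with
\begin{equation}
\tilde V=\frac12\sum_{\mu,\nu}\sigma^{(1)}_\mu\big(g^{(0)}_{\mu\nu}\sigma^{(0)}_\nu+g^{(2)}_{\mu\nu}\sigma^{(2)}_\nu\big).
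\label{toggle}
\end{equation}
Local unitaries multiply the real $3\times3$ matrices $g^{(j)}(t)$ by rotations on both sides. Hence $\|g^{(0)}\|\leq J_{01}$ and $\|g^{(2)}\|\leq J_{12}$. In particular, $\psi$ is Lipschitz, and so are its Schmidt coefficients $\sqrt{\lambda_j}$.

We use two elementary facts. If one function bounds another and they touch at an interior point where both are differentiable, their derivatives agree there. Also, for $\mathbf w\in\mathbb C^3$,
\begin{equation}
|{\rm Re}(e^{i\varphi}\mathbf w)|^2=\tfrac12\big[|\mathbf w|^2+{\rm Re}(e^{2i\varphi}\,\mathbf w\cdot\mathbf w)\big],
\label{ellipse}
\end{equation}
where the dot product involves no conjugation.

\subsection{Concurrence and three-tangle}

The vectors used here, their relation to the tangles, and their equation of motion are due to Uskov and Alsing \cite{uskov}. We rederive what we need in our normalization. Let $\epsilon=iY$ and $\mathcal E=\epsilon^{\otimes3}$, and define
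\begin{equation*}
(\mathbf A_j)_\mu=\psi^T\mathcal E\,\sigma^{(j)}_\mu\psi.
\end{equation*}
Write $\psi=|0\rangle_j\Psi_0+|1\rangle_j\Psi_1$ and $S_{ab}=\Psi_a^T(\epsilon\otimes\epsilon)\Psi_b$. The matrix $S$ is symmetric, and
\begin{equation*}
\mathbf A_j=\big(S_{00}-S_{11},\ i(S_{00}+S_{11}),\ -2S_{01}\big).
\end{equation*}
Let $s_1\geq s_2$ be the singular values of $S$. Coffman, Kundu, and Wootters \cite{ckw} showed that $C_{kl}=s_1-s_2$ and $\tau=4s_1s_2$. The polynomial $-\det S$ is Cayley's hyperdeterminant of $\psi$, which is symmetric under permutations of the qubits.

It follows that $\mathbf A_j\cdot\mathbf A_j=-4\det S$ is independent of $j$ and has modulus $\tau$. Also, $|\mathbf A_j|^2=2(s_1^2+s_2^2)=2C_{kl}^2+\tau$. By Eq.~\eqref{ellipse}, there is a phase $\varphi_0$, common to all $j$, such that
\begin{equation}
|{\rm Re}(e^{i\varphi}\mathbf A_j)|^2=C_{kl}^2+\tau\cos^2(\varphi-\varphi_0).
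\label{axes}
\end{equation}
Thus $p$ and $q$ are the maximum and minimum of $|{\rm Re}(e^{i\varphi}\mathbf A_1)|$ over $\varphi$. In particular, they are Lipschitz.

The identity $\sigma_\mu^T\epsilon=-\epsilon\sigma_\mu$ implies $\tilde V^T\mathcal E=\mathcal E\tilde V$. Therefore $(\dot{\mathbf A}_1)_\mu=-i\psi^T\mathcal E\{\tilde V,\sigma_\mu^{(1)}\}\psi$, that is,
\begin{equation*}
\dot{\mathbf A}_1=-i\big(g^{(0)}\mathbf A_0+g^{(2)}\mathbf A_2\big).
\end{equation*}
The matrices are real, and the factor $-i$ shifts $\varphi$ by $\pi/2$. Equations~\eqref{axes} and \eqref{ckw} and the Cauchy--Schwarz inequality give
\begin{equation*}
|{\rm Re}(e^{i\varphi}\dot{\mathbf A}_1)|\leq K\sqrt{D-\tau+2\tau\sin^2(\varphi-\varphi_0)}.
\end{equation*}
At a given time, freeze $\varphi$ at $\varphi_0$ for $p$ and at $\varphi_0+\pi/2$ for $q$. The touching principle then yields Eq.~\eqref{ratepq} wherever the function considered is positive. Where it vanishes, it is at a minimum, so its derivative is zero if it exists.

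For $j=1$, we have $p=s_1+s_2$ and $q=s_1-s_2$. Moreover, $S=M^T(\epsilon\otimes\epsilon)M$, where the $4\times2$ matrix $M=(\Psi_0,\Psi_1)$ has $\|M\|^2=1-\lambda_1$. Hence $s_1\leq1-\lambda_1$, which is Eq.~\eqref{static}.

For the state in Eq.~\eqref{state}, $S={\rm diag}(-2uv,y^2)$. If $y^2\geq1/2$, then $2uv\leq y^2$, and Eq.~\eqref{pqstate} follows.

\subsection{Single-qubit spectra}

At the time considered, take $|0\rangle_j,|1\rangle_j$ to be a Schmidt basis, so that $\langle\Psi_0|\Psi_1\rangle=0$ and $\|\Psi_1\|^2=\lambda_j$. With this basis frozen, $\langle1|\rho_j|1\rangle$ touches $\lambda_j$ from above. Therefore
\begin{equation}
\dot\lambda_j=2\,{\rm Im}\langle\Psi_1|\tilde V_{10}|\Psi_0\rangle,\qquad\tilde V_{10}={}_j\langle1|\tilde V|0\rangle_j.
\label{dlambda}
\end{equation}
We have $\langle1|\boldsymbol\sigma|0\rangle=\mathbf e+i\mathbf e'$ with real orthonormal vectors $\mathbf e,\mathbf e'$. A bond of strength $J$ attached to qubit $j$ thus contributes to $\tilde V_{10}$ an operator $B=\frac12\mathbf w\cdot\boldsymbol\sigma$ on the neighbor. Here $\mathbf w=g(\mathbf e+i\mathbf e')$, and $g$ is the bond matrix or its transpose. Its trace norm obeys
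\begin{align*}
\|B\|_1^2&={\rm tr}\,B^\dagger B+2|\det B|=\tfrac12\big(|\mathbf w|^2+|\mathbf w\cdot\mathbf w|\big)\\
&=\max_\varphi|{\rm Re}(e^{i\varphi}\mathbf w)|^2\leq J^2.
\end{align*}

\emph{Middle qubit.} Regard $\Psi_0$ and $\Psi_1$ as $2\times2$ matrices, with rows indexed by qubit 0 and columns by qubit 2. The Hilbert--Schmidt norm satisfies $\|B\|_2\leq\|B\|_1$, so Eq.~\eqref{dlambda} gives
\begin{equation*}
|\dot\lambda_1|\leq2J_{01}\|\Psi_0\Psi_1^\dagger\|_2+2J_{12}\|\Psi_1^\dagger\Psi_0\|_2.
\end{equation*}
Let $F_0$ and $F_2$ swap the two copies of qubits 0 and 2, respectively, in the vector $\Psi_0\otimes\Psi_1$. The operator $(1-F_0)(1-F_2)$ is positive semidefinite, and the expectation of $F_0F_2$ is $|\langle\Psi_0|\Psi_1\rangle|^2=0$. Taking the expectation of this operator gives
\begin{equation*}
\|\Psi_1^\dagger\Psi_0\|_2^2+\|\Psi_0\Psi_1^\dagger\|_2^2\leq\lambda_1(1-\lambda_1).
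\end{equation*}
The Cauchy--Schwarz inequality now proves Eq.~\eqref{ratemid}.

\emph{End qubit.} For $j=0$, only one bond contributes. The singular value decomposition of $B$ gives
\begin{equation*}
|\dot\lambda_0|\leq2J_{01}\max_{e,e'}|\langle f'|f\rangle|.
\end{equation*}
Here $e,e'$ range over unit vectors of qubit 1, and $f=\langle0,e|\psi\rangle$ and $f'=\langle1,e'|\psi\rangle$ are vectors of qubit 2. We may assume that $f\neq0$. Put
\begin{equation*}
z=|\langle f'|f\rangle|^2/\|f\|^2\leq\|f'\|^2\leq\lambda_0.
\end{equation*}
Because $|0,e\rangle$ and $|1,e'\rangle$ are orthonormal, $\rho_2\geq|f\rangle\langle f|+|f'\rangle\langle f'|$. Evaluating this inequality on $f/\|f\|$ gives $1-\lambda_2\geq\|f\|^2+z$. Hence $|\langle f'|f\rangle|^2\leq z(1-\lambda_2-z)$. This proves Eq.~\eqref{rateend} and completes the proof of Lemma~\ref{lem}.

\section{GHZ scheme for unequal couplings}
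\label{app:unequal}

Identify real combinations of $|000\rangle$, $|110\rangle$, $|011\rangle$, $|101\rangle$ with quaternions $x$, using the basis $1,\mathbf i,\mathbf j,\mathbf k$ in this order. Acting on these four states shows that $-iY_0X_1$ and $-iY_1X_2$ multiply $x$ from the left by $\mathbf i$ and $\mathbf j$. Likewise, $-iX_0Y_1$ and $-iX_1Y_2$ multiply it from the right by $\mathbf i$ and $\mathbf j$.

Rotations of the end qubits turn $V$ into
\begin{equation*}
\frac{J_{01}}2(\pm Y_0X_1\pm X_0Y_1)+\frac{J_{12}}2(\pm Y_1X_2\pm X_1Y_2),
\end{equation*}
with four independent signs. Write $(J_{01},J_{12})=K(\cos\chi,\sin\chi)$, so that $\kappa=\sin2\chi$, and let $n_\pm=\mathbf i\cos\chi\pm\mathbf j\sin\chi$. The dynamics becomes
\begin{equation*}
\dot x=\tfrac K2(n_Lx+xn_R),\qquad x(0)=1,
\end{equation*}
where $n_L$ and $n_R$ are chosen independently from $\{\pm n_+,\pm n_-\}$. This is a two-axis decomposition problem in $SU(2)$, of the kind studied in Ref.~\cite{billig}.

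Any product of factors $e^{\gamma_an_a}$, with $\gamma_a\geq0$ and $n_a$ in this set, is reached in a time $\sum_a\gamma_a/K$. To do so, cut the product where half of the total angle has accumulated, and build both halves outward from the cut simultaneously. For $|\delta|\leq\beta$, a time $(\vartheta+\beta)/K$ thus suffices for
\begin{equation*}
x=e^{n_-(\beta+\delta)/2}\,e^{n_+\vartheta}\,e^{-n_-(\beta-\delta)/2}.
\end{equation*}

Let $m=\mathbf i\sin\chi+\mathbf j\cos\chi$. Then $n_-m=-mn_-=\mathbf k$ and $n_+=n_-\cos2\chi+\kappa m$, so
\begin{equation*}
x=e^{n_-\delta}(\cos\vartheta+n_-\cos2\chi\sin\vartheta)+\kappa\sin\vartheta\,e^{n_-\beta}m.
\end{equation*}
The target $\frac12(1+\mathbf i+\mathbf j+\mathbf k)$ is a GHZ state up to Hadamard gates. It equals
\begin{equation*}
\tfrac12\big[1+(\cos\chi-\sin\chi)n_-\big]+\tfrac12\big[\sqrt{1+\kappa}+n_-\big]m.
\end{equation*}
The terms containing $m$ agree for the acute angles defined by
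\begin{equation*}
\sin\vartheta=\frac{\sqrt{2+\kappa}}{2\kappa},\qquad\tan\beta=\frac1{\sqrt{1+\kappa}}.
\end{equation*}
The remaining terms then have equal norms, and they agree for
\begin{equation*}
\delta=\arctan(\cos\chi-\sin\chi)-\arctan(\cos2\chi\tan\vartheta).
\end{equation*}
The two arguments have the same sign. For $\kappa\geq0.95$, we have $\sin\vartheta\leq0.904$, so their moduli are at most $0.23$ and $0.67$. Both are below $1/\sqrt2\leq\tan\beta$. Hence $|\delta|\leq\beta$, and the upper bound in Eq.~\eqref{sandwich} follows.

\section{Error estimates}
\label{app:errors}

\subsection{Square pulses}

By Duhamel's formula, including $V$ during a pulse of length $\pi/\Omega$ changes the propagator by at most $\|V\|\pi/\Omega$.

For detuned qubits, we match dressed frequencies, in the spirit of Ref.~\cite{rigetti}. Drop the index $j$ and drive the end qubit at frequency $\omega_1-E$, where $E=-(\Delta^2+\Omega^2)/(2\Delta)$. Then $E^2=(\Delta+E)^2+\Omega^2$, so $|E|\geq\Omega$. In the frame of the drive, the Hamiltonian of this qubit is $-E\tilde Z/2$, with
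\begin{equation*}
\tilde Z=Z\cos\gamma-X\sin\gamma,\quad e^{i\gamma}=(\Delta+E+i\Omega)/E.
\end{equation*}
Let $\tilde b$ be the corresponding lowering operator, and note that $\cos^2(\gamma/2)=w$. In the interaction picture, the bond becomes
\begin{equation*}
Jb_1^\dagger\Big[w\tilde b-\frac{\sin\gamma}2e^{iEt}\tilde Z-(1-w)e^{2iEt}\tilde b^\dagger\Big]+{\rm h.c.}
\end{equation*}
The static part is resonant exchange of strength $wJ$. The oscillating part has an antiderivative of norm at most $J/\Omega$.

Let $\bar V$ and $R(t)$ be the sums, over both bonds, of the static parts and of these antiderivatives. Let $U$ and $\bar U$ be generated by the full coupling $\tilde V$ and by $\bar V$. Integrating $\frac d{dt}(\bar U^\dagger U)=-i\bar U^\dagger\dot RU$ by parts, as in Ref.~\cite{burgarth}, gives
\begin{equation*}
\|U-\bar U\|\leq\big[2+t(\|\tilde V\|+\|\bar V\|)\big]\sup\|R\|.
\end{equation*}
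Since $\|\bar V\|\leq\|\tilde V\|=K$, this is the bound stated in Sec.~\ref{sec:errors}.

\subsection{Leakage}

Only the two-excitation component $\psi_2$ of the second GHZ stage can leak. It has norm $\sqrt3/2$. Split it into a computational part $\psi_c$ and a part $\psi_L$ in the span of $|200\rangle,|020\rangle,|002\rangle$. In the rotating frame, the Hamiltonian $H_2$ of this sector gives
\begin{equation*}
i\dot\psi_c=V\psi_c+G^\dagger\psi_L,\qquad i\dot\psi_L=G\psi_c+\Lambda\psi_L.
\end{equation*}
Here $\Lambda={\rm diag}(\alpha_0,\alpha_1,\alpha_2)$, $G|101\rangle=0$, and
\begin{align*}
G|110\rangle&=\sqrt2J(|200\rangle+|020\rangle),\\
G|011\rangle&=\sqrt2J(|020\rangle+|002\rangle).
\end{align*}
Thus $\|G\|=\sqrt6J$. The norm $\|H_2\psi_2\|$ is conserved, and equals $\sqrt6J$ at the start of the stage. Therefore
\begin{equation*}
\alpha\|\psi_L\|\leq\|H_2\psi_2\|+\|G\psi_c\|\leq\sqrt6\big(1+\tfrac{\sqrt3}2\big)J<4.58J.
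\end{equation*}
The stage lasts a time $\phi/K$, and $\|G\|\phi/K<1.07$. By Duhamel's formula, $\psi_c$ differs from its ideal value by at most $1.07\sup\|\psi_L\|$. The two errors are orthogonal, so the total has norm below $7J/\alpha$. The infidelity is at most the square of this norm, which proves Eq.~\eqref{leak}.

\subsection{Lindblad evolution}

Let $\psi(t)$ be the noiseless state, $\rho(t)$ the noisy one, and $F=\langle\psi|\rho|\psi\rangle$. The Hamiltonian terms cancel in $\dot F$. Each Lindblad operator $L$ contributes
\begin{equation*}
\langle\psi|L\rho L^\dagger|\psi\rangle-{\rm Re}\langle\psi|L^\dagger L\rho|\psi\rangle\geq-\|L\|^2.
\end{equation*}
Summing over the six operators and integrating in time proves Eq.~\eqref{deco}.

\begin{thebibliography}{99}
\bibitem{platzer} F. Platzer, F. Mintert, and A. Buchleitner, Phys. Rev. Lett. \textbf{105}, 020501 (2010).
\bibitem{source} K. De La Ossa Doria, T. Merlo Vergara, and D. Goyeneche, \emph{Preparing pre-established quantum correlations with pulse-level control}, arXiv:2602.20275.
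\bibitem{dur} W. D\"ur, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, Phys. Rev. Lett. \textbf{87}, 137901 (2001).
\bibitem{khaneja} N. Khaneja, R. Brockett, and S. J. Glaser, Phys. Rev. A \textbf{63}, 032308 (2001).
\bibitem{yuan} H. Yuan, S. J. Glaser, and N. Khaneja, \emph{Geodesics for efficient creation and propagation of order along Ising spin chains}, arXiv:0705.0378. The length element in Eq.~\eqref{metric} is the $\ell^1$ analogue of the metric on the sphere used there.
\bibitem{ashhab12} S. Ashhab, P. C. de Groot, and F. Nori, Phys. Rev. A \textbf{85}, 052327 (2012).
\bibitem{carlini} A. Carlini and T. Koike, \emph{Brachistochrone of entanglement for spin chains}, arXiv:1209.0406.
\bibitem{cieslinski} P. Cie\'sli\'nski, W. K{\l}obus, P. Kurzy\'nski, T. Paterek, and W. Laskowski, \emph{The fastest generation of multipartite entanglement with natural interactions}, arXiv:2303.09238.
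\bibitem{jones} D. Jones and A. Rahmani, \emph{Optimal preparation of the W state for qubits with XY coupling}, arXiv:1909.09289.
\bibitem{stojanovic} V. M. Stojanovi\'c, \emph{Pontryagin-based time-optimal generation of chiral W states for XX-coupled qubits with a single local Z control}, arXiv:2612.43992.
\bibitem{naceur} Y. Naceur and L. Balada Gaggioli, \emph{Reachability and optimal-time certificates for quantum control}, arXiv:2606.24645.
\bibitem{galiautdinov} A. Galiautdinov and J. M. Martinis, \emph{Maximally entangling tripartite protocols for Josephson phase qubits}, arXiv:0804.3159.
\bibitem{gu} X. Gu \emph{et al.}, PRX Quantum \textbf{2}, 040348 (2021).
\bibitem{warren} C. W. Warren \emph{et al.}, npj Quantum Inf. \textbf{9}, 44 (2023).
\bibitem{chen} C.-F. Chen, A. Lucas, and C. Yin, \emph{Speed limits and locality in many-body quantum dynamics}, arXiv:2303.07386, Example 9.2.
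\bibitem{ckw} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A \textbf{61}, 052306 (2000).
\bibitem{ashhab22} S. Ashhab \emph{et al.}, Phys. Rev. A \textbf{105}, 042614 (2022).
\bibitem{uskov} D. B. Uskov and P. M. Alsing, \emph{Vector properties of entanglement in a three-qubit system}, arXiv:2003.14390.
\bibitem{billig} Y. Billig, Quantum Inf. Process. \textbf{12}, 955 (2013).
\bibitem{rigetti} C. Rigetti, A. Blais, and M. Devoret, Phys. Rev. Lett. \textbf{94}, 240502 (2005).
\bibitem{burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum \textbf{6}, 737 (2022).
\end{thebibliography}

\end{document}
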